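\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Tr}{{\operatorname{t}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nn}{{\mathbf n}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
{\theoremstyle{remark} \newtheorem{remark}[teo]{Remark}}

\title[Critical shell interactions on non-smooth surfaces]{Critical shell interactions for Dirac operators on non-smooth surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how smooth a closed surface $\Sigma\subset\R^3$ has to be for the Dirac operator $H+\lambda\delta_\Sigma$ to be essentially self-adjoint for every real $\lambda$, including the critical values $\lambda=\pm2$. This was known for $\CC^2$ surfaces. We prove it whenever a quadratic modulus of continuity of the normal satisfies Osgood's condition $\int_0^1dr/\omega(r)=\infty$, and we give a counterexample for every modulus which violates that condition. In particular, a log-Lipschitz normal is enough, while $\CC^{1,\gamma}$ regularity is not enough for any $\gamma<1$. We also show that, on a generic $\CC^1$ surface, all the functions in the domain of the critical operator vanish on the surface, and we find exactly the classes $\CC^{1,\omega}$ in which this can happen.
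\end{abstract}
\maketitle

\section{Introduction}

This article deals with the essential self-adjointness in $L^2(\R^3)^4$ of
$$H+\lambda\delta_\Sigma,\qquad H=-i\alpha\cdot\nabla+m\beta\quad(m>0,\ \lambda\in\R),$$
where $\Sigma$ is the boundary of a bounded domain with outward unit normal $N$ and surface measure $\sigma$. We work with the realization $T_\lambda$ introduced by Arrizabalaga, Mas, and Vega in \cite{AMV}. Its domain consists of the spinors $\varphi$ which are the sum of a $W^{1,2}$ function and a layer potential with $L^2(\sigma)$ density, and whose boundary values satisfy
\begin{equation}\label{TC}
i(\alpha\cdot N)(\varphi_+-\varphi_-)+\frac\lambda2\,(\varphi_++\varphi_-)=0.
\end{equation}
By \cite[Theorem 3.8]{AMV}, $T_\lambda$ is self-adjoint if $\Sigma$ is $\CC^2$ and $\lambda\neq\pm2$.

Each of these two assumptions has since been relaxed, but not both together. For $\lambda\neq\pm2$, Benhellal \cite{B2} proved self-adjointness on Lipschitz surfaces with normal in VMO, and so on all $\CC^1$ surfaces. Further results on Lipschitz surfaces and curves can be found in \cite{BHSS} and \cite{BPZ}. The critical values $\lambda=\pm2$, posed as an open problem in \cite{AMV}, were treated by Ourmi\`eres-Bonafos and Vega \cite{OV} and by Behrndt and Holzmann \cite{BH}. They proved essential self-adjointness on $\CC^2$ surfaces. As far as we know, $\CC^2$ is still the weakest hypothesis under which the critical case has been handled. It is the one in \cite{B1}, and the critical results of \cite{BHSS}, \cite{BP}, and \cite{BBHP} concern $\CC^\infty$ surfaces.

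We are therefore led to the following question: {\em how smooth must $\Sigma$ be for $T_\lambda$ to be essentially self-adjoint for every real $\lambda$?}

The plane $\{x_3=0\}$ shows where the difficulty lies. For $\lambda=2$, (\ref{TC}) reads $\varphi_+=i(\alpha\cdot N)\varphi_-$. The reflection $\varphi(x)\mapsto(\alpha\cdot N)\varphi(x_1,x_2,-x_3)$ anticommutes with $H$, so any solution of $H\varphi=0$ on one side, however singular at the plane, can be continued to the other side in agreement with (\ref{TC}). Thus there is no elliptic regularity. The reason why the operator is nevertheless essentially self-adjoint is that the probability fluxes through the planes $\{x_3=r\}$ and $\{x_3=-r\}$ towards $\Sigma$ cancel each other in the limit $r\to0$. If the normal oscillates by $\omega(r)$ at scale $r$, the cancellation is only partial. Heuristically, probability then drifts towards $\Sigma$ with speed $\omega(r)$, and whether it arrives in finite time is decided by Osgood's condition
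\begin{equation}\label{Osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty.
\end{equation}

We prove that this is the right answer, provided that the oscillation of the normal is measured by the quadratic modulus
\begin{equation}\label{omegaSigma}
\omega_\Sigma(r)=\bigg(r\,\sup_{x\in\Sigma}\int_{\Sigma\cap B(x,r)}\frac{|N(x)-N(y)|^2}{|x-y|^3}\,d\sigma(y)\bigg)^{1/2}.
\end{equation}
Our first main result is Theorem \ref{t1}. It states that $T_\lambda$ is essentially self-adjoint for all $\lambda\in\R$ as soon as $\omega_\Sigma$ satisfies (\ref{Osgood}). The second one, Theorem \ref{t2}, is its converse. For every modulus $\omega$ which violates (\ref{Osgood}) there is a $\CC^{1,\omega}$ surface, with $\omega_\Sigma\leq C\omega$, on which $T_{\pm2}$ has infinite deficiency indices. Hence, for an arbitrary modulus $\omega$,
$$\begin{array}{c}T_\lambda\text{ is essentially self-adjoint for all }\lambda\in\R\\ \text{and all }\Sigma\text{ with }\omega_\Sigma=O(\omega)\end{array}\quad\Longleftrightarrow\quad\int_0^1\frac{dr}{\omega(r)}=\infty.$$
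The same equivalence holds for the usual classes $\CC^{1,\omega}$ if $\omega(r)/r^\gamma$ is monotone near $0$ for some $\gamma\in(1/2,1)$, see Corollary \ref{c1}. For instance, the conclusion is true for $\omega(r)=r\log(1/r)$ and false for $\omega(r)=r\log^{1+\epsilon}(1/r)$. It is false in $\CC^{1,\gamma}$ for all $\gamma<1$ and in $W^{2,p}$ for all $p<\infty$.

One would like to drop the monotonicity assumption and to use only the ordinary modulus of continuity of $N$. Our third main result, Theorem \ref{t3}, shows that this is impossible, because there is a second threshold. If
\begin{equation}\label{Dini}
\int_0^1\frac{\omega(r)^2}{r^2}\,dr=\infty,
\end{equation}
which is compatible with (\ref{Osgood}), there are $\CC^{1,\omega}$ surfaces on which every $\varphi\in D(T_{\pm2})$ has zero boundary values. This is in fact the generic behaviour, also among $\CC^1$ surfaces. If (\ref{Dini}) fails, the boundary values are always dense in $L^2(\sigma)^4$. Remark \ref{r1} describes the irregular moduli for which we do not decide essential self-adjointness in $\CC^{1,\omega}$.

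Several ingredients of the proofs have precedents. Reflections across the interface are a basic tool for elliptic equations with sign-changing coefficients, see \cite{BCC} and \cite{Nguyen}. Our change of variables is a variant of the one in \cite{Dahlberg}. The link between essential self-adjointness and infinite travel time is classical, see \cite{Chernoff}. Singular solutions carrying a flux into a corner appear in \cite{BCCl} for sign-changing problems, and corners are known to destroy essential self-adjointness for some Dirac operators, see \cite{PV}. In contrast, the surfaces constructed here are $\CC^1$.

The article is organized as follows. Section \ref{s2} contains the positive result. Subsections \ref{ss21}, \ref{ss22}, and \ref{ss23} introduce the operators, construct the reflection, and estimate the flux, and Theorem \ref{t1} is proved in Subsection \ref{ss24}. Section \ref{s3} is about sharpness. Theorems \ref{t2} and \ref{t3} are proved in Subsections \ref{ss31} and \ref{ss32}, and Subsection \ref{ss33} collects some examples.

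\section{Essential self-adjointness under an Osgood condition}\label{s2}

\subsection{Basic definitions and notation}\label{ss21}
The letters $C$ and $c$ stand for positive constants which need not be the same in different formulas. We write $\mu$ for the Lebesgue measure in $\R^3$, and $\langle\cdot,\cdot\rangle_\mu$, $\langle\cdot,\cdot\rangle_\sigma$ for the scalar products of $L^2(\mu)^4$ and $L^2(\sigma)^4$. The matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are the standard Dirac matrices, as in \cite{AMV}. They are hermitian, they anticommute, and their squares are the identity.

Throughout, $\Omega_+$ is a bounded $\CC^1$ domain, $\Sigma=\partial\Omega_+$, $\Omega_-=\R^3\setminus\overline{\Omega_+}$, and $n=\alpha\cdot N$. We set $\WW=W^{1,2}(\Omega_+)^4\oplus W^{1,2}(\Omega_-)^4$, and we denote by $w_\pm$ the two traces of $w\in\WW$. Unless we refer to distributions in $\R^3$, $H$ is applied separately in $\Omega_+$ and $\Omega_-$.

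A {\em modulus} is a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(0^+)=0$ and $\omega(r)/r$ is non-increasing. It is continuous, and its least concave majorant is at most $2\omega$. We say that $\Sigma$ is $\CC^{1,\omega}$ if $|N(x)-N(y)|\leq C\omega(|x-y|)$. In this case, summing over dyadic annuli in (\ref{omegaSigma}),
\begin{equation}\label{compare}
\omega_\Sigma(r)^2\leq Cr\int_0^r\frac{\omega(t)^2}{t^2}\,dt.
\end{equation}
In particular, $\omega_\Sigma\leq C\omega$ near $0$ if $\omega(r)/r^\gamma$ is non-decreasing near $0$ for some $\gamma>1/2$.

We recall some facts from \cite[Sections 2 and 3]{AMV}. The fundamental solution
$$\phi(x)=\frac{e^{-m|x|}}{4\pi|x|}\Big(m\beta+(1+m|x|)\,i\alpha\cdot\frac{x}{|x|^2}\Big)$$
satisfies $|\nabla^j\phi(x)|\leq C_j|x|^{-2-j}$. Convolution with $\phi$ maps $L^2(\mu)^4$ boundedly onto $W^{1,2}(\R^3)^4$, and it inverts $H$. For $g\in L^2(\sigma)^4$, the function $\Phi(g)=\phi*g\sigma$ belongs to $L^2(\mu)^4$ and solves $H\Phi(g)=g\sigma$ as a distribution in $\R^3$. Its non-tangential limits from $\Omega_\pm$ are $\mp\frac i2\,ng+C_\sigma(g)$, where $C_\sigma$ is bounded and self-adjoint in $L^2(\sigma)^4$. Moreover, as a consequence of \cite{CMM}, its non-tangential maximal function belongs to $L^2(\sigma)$ (see the proof of \cite[Lemma 2.1]{B2}). Let
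$$\YY=\big\{u+\Phi(g):\,u\in W^{1,2}(\R^3)^4,\ g\in L^2(\sigma)^4\big\},$$
and for $\varphi=u+\Phi(g)$ set $\varphi_\pm=\Tr_\sigma(u)\mp\frac i2\,ng+C_\sigma(g)$, where $\Tr_\sigma$ is the trace operator. The operator of \cite[Theorem 3.8]{AMV} is
$$D(T_\lambda)=\big\{u+\Phi(g)\in\YY:\,\lambda\Tr_\sigma(u)=-(1+\lambda C_\sigma)(g)\big\},\qquad T_\lambda\varphi=H\varphi.$$
It is densely defined and symmetric for all $\lambda\in\R$, by steps $(a)$ and $(b)$ in the proof of \cite[Theorem 2.11]{AMV}.

\begin{lema}\label{l1}
The following hold:
\begin{itemize}
\item[$(i)$] $\langle H\varphi,w\rangle_\mu-\langle\varphi,Hw\rangle_\mu=-i\langle n\varphi_+,w_+\rangle_\sigma+i\langle n\varphi_-,w_-\rangle_\sigma$ for all $\varphi\in\YY$ and $w\in\WW$,
\item[$(ii)$] $\WW\subset\YY$, and the two meanings of $\varphi_\pm$ agree on $\WW$,
\item[$(iii)$] $D(T_\lambda)$ is the set of $\varphi\in\YY$ which satisfy $(\ref{TC})$, and for $\lambda=2$ this condition is $\varphi_+=in\varphi_-$,
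\item[$(iv)$] $T_{-\lambda}=-\beta T_\lambda\beta+2m\beta$.
\end{itemize}
\end{lema}

\begin{proof}
For $\varphi=u$, $(i)$ is Green's formula. For $\varphi=\Phi(g)$ and $w$ smooth up to the boundary, apply Green's formula in Lipschitz domains which exhaust $\Omega_\pm$, and pass to the limit using the non-tangential maximal function. A general $w$ follows by density. Note that $(i)$ determines $\varphi_\pm$.

Since $H$ is injective on $L^2(\mu)^4$, a function $\varphi\in L^2(\mu)^4$ belongs to $\YY$ if and only if the distribution $H\varphi$ in $\R^3$ has the form $G\mu+g\sigma$ with $G\in L^2(\mu)^4$ and $g\in L^2(\sigma)^4$. This gives $(ii)$. As $H\beta=-\beta H+2m$, it also shows that $\beta\YY=\YY$, and $(\beta\varphi)_\pm=\beta\varphi_\pm$ by $(i)$.

For $(iii)$, use $in(\varphi_+-\varphi_-)=g$ and $\varphi_++\varphi_-=2\Tr_\sigma(u)+2C_\sigma(g)$. When $\lambda=2$, (\ref{TC}) is $(1+in)(\varphi_+-in\varphi_-)=0$, and $1+in$ is invertible. Finally, $(iv)$ follows from $(iii)$ and $\beta n=-n\beta$.
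\end{proof}

By $(iv)$, among the critical values it is enough to consider $\lambda=2$. We write $T=T_2$, and we denote by $T_\circ$ the restriction of $T$ to $D(T)\cap\WW$. From $(i)$ and $(iii)$,
\begin{equation}\label{Green}
\langle T\varphi,w\rangle_\mu-\langle\varphi,Hw\rangle_\mu=\langle\varphi_+,inw_++w_-\rangle_\sigma\quad\text{for }\varphi\in D(T),\ w\in\WW.
\end{equation}
Observe that $|inw_++w_-|=|w_+-inw_-|$.

We will use the following consequences of von Neumann's formula (see \cite[Section X.1]{RS}). A densely defined symmetric operator $S$ is essentially self-adjoint if and only if the form $\im\langle S^*\varphi,\varphi\rangle$ vanishes on $D(S^*)$. Both deficiency indices are infinite if this form is positive definite on some infinite dimensional subspace and negative definite on another one.

\subsection{Reflection across the surface}\label{ss22}
In this subsection and the next one we assume that $\omega_\Sigma(r)=o(\sqrt r)$ as $r\to0$.

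\begin{lema}\label{l2}
There is a modulus $s$ such that $\omega_\Sigma(r)^2\leq rs(r)$ for all $r>0$, and $rs(r)\leq C\omega_\Sigma(r)^2$ for all small $r$.
\end{lema}

\begin{proof}
The function $s_0(r)=\omega_\Sigma(r)^2/r$ is non-decreasing and bounded, and $s_0(0^+)=0$. It is positive because $N$ is not locally constant. Fix $r_0$ so small that any two points of $\Sigma$ at distance $t\leq r_0$ are joined in $\Sigma$ by a curve of length at most $2t$. Let $r\leq r_0$ and $|x-y|\leq r/2$. Averaging
$$|N(x)-N(y)|^2\leq2|N(x)-N(z)|^2+2|N(y)-N(z)|^2$$
over $z\in\Sigma\cap B(x,r/2)$, we get $|N(x)-N(y)|^2\leq Crs_0(r)$. By chaining,
$$|N(x)-N(y)|^2\leq C|x-y|^2s_0(r)/r\quad\text{if }r\leq|x-y|\leq r_0.$$
Inserting this in (\ref{omegaSigma}) gives $s_0(t)\leq C(t/r)s_0(r)$ for $r\leq t\leq r_0$, and then for all $t\geq r$, since $s_0$ is bounded. Thus $s(r)=\sup_{t>0}s_0(t)\min\{1,r/t\}$ has the required properties.
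\end{proof}

Fix a point of $\Sigma$. The rest of this section only uses the anticommutation relations, so we may choose coordinates in which that point is the origin and $N(0)=(0,0,-1)$. Multiplying the function which describes $\Sigma$ near $0$ by a cutoff, we find a small ball $B$ centered at $0$ and $A\in\CC^1_c(\R^2)$ such that $\Omega_+\cap2B=\{x_3>A(x_1,x_2)\}\cap2B$, the norm $\|\nabla A\|_\infty$ is as small as we wish, and
\begin{equation}\label{A}
\sup_{y\in\R^2}\int_{|y'-y|<r}\frac{|\nabla A(y')-\nabla A(y)|^2}{|y'-y|^3}\,dy'\leq Cs(r)\quad\text{for }0<r\leq1.
\end{equation}
The cutoff only adds $O(r)$ to this integral, and $r\leq s(r)/s(1)$. Set
$$\Gamma(y)=(y,A(y)),\qquad\nu(y)=\frac{(-\nabla A(y),1)}{\sqrt{1+|\nabla A(y)|^2}},$$
so that $\nu=-N$ on $\Sigma\cap2B$. Let $P$ be a smooth radial function in $\R^2$, supported in the unit disc and with integral $1$. Put $P_t=t^{-2}P(\cdot/t)$, and define $X(y,0)=\Gamma(y)$ and
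\begin{align*}
X(y,t)&=(P_t*\Gamma)(y)+t\,(P_t*\nu)(y),\\
\varepsilon(y,t)&=|t|+\frac1{t^2}\int_{|y'-y|<|t|}|\nabla A(y')-\nabla A(y)|\,dy'
\end{align*}
for $t\neq0$. By the Cauchy--Schwarz inequality, Fubini's theorem, and (\ref{A}),
\begin{equation}\label{eps}
\varepsilon(y,t)^2\leq C|t|s(|t|)\quad\text{and}\quad\int_0^r\frac{\varepsilon(y,t)^2}{t^2}\,dt\leq Cs(r)\qquad\text{for }|t|,r\leq1.
\end{equation}

The kernels $\nabla_{y,t}P_t$ and $zP(z)$ have mean zero, and
$$\partial_t(P_t*\Gamma)(y)=-\int P(z)\,(z\cdot\nabla)\Gamma(y-tz)\,dz.$$
Hence, if $M(y)$ is the matrix with columns $\partial_1\Gamma(y)$, $\partial_2\Gamma(y)$, $\nu(y)$,
\begin{equation}\label{DX}
|P_t*\nu-\nu|+|t|\,|\nabla_{y,t}(P_t*\nu)|+|DX-M|\leq C\varepsilon.
\end{equation}
The same computation gives $|DX-I|\leq C\|\nabla A\|_\infty\leq1/2$ for all $t$. Therefore $X$ is a bi-Lipschitz $\CC^1$ diffeomorphism of $\R^3$, and it maps $\{t>0\}$ onto the region above the graph of $A$.

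From now on we regard $y$, $t$, $\nu$, and $\varepsilon$ as functions of $x=X(y,t)$, and we assume that $2B\subset\{|t|<1\}$. Define
$$R(X(y,t))=X(y,-t),\qquad\nn=-\alpha\cdot(P_t*\nu)(y),\qquad Uw=\nn\,(w\circ R).$$
The functions $\nu$, $\varepsilon$, and $\nn$ are invariant under $R$. The matrix $\nn$ is hermitian and continuous, and it equals $n$ on $\Sigma\cap2B$. Since $\nu$ is a unit vector orthogonal to $\partial_1\Gamma$ and $\partial_2\Gamma$, (\ref{DX}) yields, for $0<|t|<1$,
\begin{equation}\label{DR}
\begin{gathered}
DR=I-2\nu\otimes\nu+O(\varepsilon),\qquad|\det DR|=1+O(\varepsilon),\qquad\nabla t=\nu+O(\varepsilon),\\
\nn=-\alpha\cdot\nu+O(\varepsilon),\qquad|\nabla\nn|\leq C\varepsilon/|t|.
\end{gathered}
\end{equation}

\begin{lema}\label{l3}
Let $w\in W^{1,2}(\R^3)^4$. Then
\begin{equation}\label{anti}
|HUw+UHw|\leq C\varepsilon\Big(|\nabla w|+\frac{|w|}{|t|}\Big)\circ R\quad\text{in }\{0<|t|<1\}.
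\end{equation}
Moreover, if $\chi\in\CC^\infty_c(2B)$, the function equal to $\chi w$ in $\Omega_+$ and to $-i\chi Uw$ in $\Omega_-$ belongs to $D(T_\circ)$.
\end{lema}

\begin{proof}
We have $\beta\nn=-\nn\beta$ and
$$\sum_j(\delta_{kj}-2\nu_k\nu_j)\,\alpha_j(\alpha\cdot\nu)=\alpha_k(\alpha\cdot\nu)-2\nu_k=-(\alpha\cdot\nu)\alpha_k.$$
Thus (\ref{anti}) follows from the chain rule and (\ref{DR}). Next, for $0<r\leq1$,
\begin{equation}\label{sup}
\int_{\R^2}\sup_{0<t<r}|w(X(y,t))|^2\,dy\leq C\int_{\{0<t<r\}}\Big(\frac{|w|^2}{r}+r|\nabla w|^2\Big)\,d\mu.
\end{equation}
Together with (\ref{eps}), this shows that $\varepsilon w/t$ is square integrable in $\{0<t<1\}$. So $w\mapsto\chi Uw$ is bounded from $W^{1,2}(\R^3)^4$ to $W^{1,2}(\Omega_-)^4$. The trace of $\chi Uw$ is $\chi nw$; this is clear for smooth $w$, and it follows in general by density. Since $in(-i\chi nw)=\chi w$, Lemma \ref{l1} gives the last statement.
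\end{proof}

\subsection{Preliminary results}\label{ss23}
Let $\varphi\in D(T_\circ^*)$ have compact support in $B$, and let $F=T_\circ^*\varphi$. Then $F=H\varphi$ off $\Sigma$, so $F$ is supported in $B$ and $\varphi$ is locally $W^{1,2}$ off $\Sigma$. In $\{t>0\}$ we define
$$b=\varphi-iU\varphi,\qquad\Theta=|\varphi|+|F|+|\varphi\circ R|+|F\circ R|.$$
Both are square integrable and vanish for $t\geq1$. Formally, the transmission condition says that $b=0$ on $\Sigma$. The next lemma is a quantitative form of this fact. For $0<r<1$, set
$$\kappa_r(t)=\min\bigg\{\frac{s(t)}{s(r)},\frac{s(r)}{s(t)}\bigg\}^{1/2},\qquad\MM(r)=\int_{\{t>0\}}\kappa_r(t)\,\Theta^2\,d\mu.$$

\begin{lema}\label{l4}
For $0<r<1$ we have $\displaystyle\int_{\{0<t<r\}}|b|^2\,d\mu\leq Crs(r)\MM(r)$.
\end{lema}

\begin{proof}
Let $w\in W^{1,2}(\R^3)^4$. Testing $T_\circ^*\varphi=F$ against the function of Lemma \ref{l3}, with $\chi=1$ on $B$, we obtain
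$$\int_{\{t>0\}}\big(\varphi\cdot\overline{Hw}-F\cdot\overline w\big)\,d\mu+i\int_{\{t<0\}}\big(\varphi\cdot\overline{HUw}-F\cdot\overline{Uw}\big)\,d\mu=0.$$
In the second integral we replace $HUw$ by $-UHw$, using (\ref{anti}), and we change variables by $R$. By (\ref{DR}) and $\varepsilon\geq|t|$,
\begin{equation}\label{weak}
\bigg|\int_{\{t>0\}}b\cdot\overline{Hw}\,d\mu\bigg|\leq C\int_{\{t>0\}}\Theta\,\varepsilon\Big(|\nabla w|+\frac{|w|}t\Big)\,d\mu.
\end{equation}
Let $\zeta$ be equal to $b$ in $\{0<t<r\}$ and to $0$ elsewhere. We choose
$$w(x)=\int K(x,x')\zeta(x')\,d\mu(x'),\qquad K(x,x')=\phi(x-x')-\phi(x-R(x')).$$
Then $Hw=\zeta-|\det DR|\,\zeta\circ R$. Hence the left hand side of (\ref{weak}) is $\|\zeta\|_\mu^2$, and $\|\nabla w\|_\mu\leq C\|\zeta\|_\mu$.

For $0<t(x')<r$ we have $|x'-R(x')|\leq3r$. Thus
$$|K(x,x')|+|x-x'|\,|\nabla_xK(x,x')|\leq Cr|x-x'|^{-3}\quad\text{if }|x-x'|\geq6r,$$
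and in any case $|K(x,x')|\leq C|x-x'|^{-2}+C|x-R(x')|^{-2}$. Note also that a ball of radius $\ell$ meets $\{|t|<\rho\}$ in a set of measure at most $C\ell^2\min\{\ell,\rho\}$. We now apply Schur's test. If $0<t(x)<32r$, the integrals of $|K|$ in either variable are $O(r)$. If $\rho<t(x)<2\rho$ with $\rho\geq16r$, then $|x-x'|\geq3\rho/8\geq6r$, and the integral of $|K|+\rho|\nabla_xK|$ is $O(r)$ in $x$ and $O(r^2/\rho)$ in $x'$. Therefore
\begin{gather}
\|w\|_{L^2(\{0<t<32r\})}\leq Cr\|\zeta\|_\mu,\label{w1}\\
\|w\|_{L^2(\{\rho<t<2\rho\})}+\rho\|\nabla w\|_{L^2(\{\rho<t<2\rho\})}\leq Cr(r/\rho)^{1/2}\|\zeta\|_\mu\quad\text{for }\rho\geq r.\label{w2}
\end{gather}

It remains to bound the right hand side of (\ref{weak}) by $C(rs(r)\MM(r))^{1/2}\|\zeta\|_\mu$. In $\{0<t<r\}$, (\ref{eps}) gives $\varepsilon^2\leq Crs(r)\kappa_r$, which takes care of the term with $\nabla w$. Splitting $(0,r)$ at points where $s(t)=4^{-j}s(r)$, we also get from (\ref{eps}) that
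$$\int_0^r\frac{\varepsilon(y,t)^2}{t^2\kappa_r(t)}\,dt\leq C\sum_{j\geq0}2^j4^{-j}s(r)\leq Cs(r).$$
So, by (\ref{sup}) and (\ref{w1}),
$$\bigg(\int_{\{0<t<r\}}\Theta\,\frac\varepsilon t\,|w|\,d\mu\bigg)^2\leq\MM(r)\int_{\{0<t<r\}}\frac{\varepsilon^2|w|^2}{t^2\kappa_r}\,d\mu\leq C\MM(r)\,rs(r)\|\zeta\|_\mu^2.$$
Finally, in $E_j=\{2^jr<t<2^{j+1}r,\ t<1\}$, $j\geq0$, we have $s(t)/t\leq s(r)/r$. Hence $\varepsilon/t\leq C(s(r)/r)^{1/2}$ and $\kappa_r\geq2^{-(j+1)/2}$ there. By (\ref{w2}), the contribution of $E_j$ is at most
$$C(rs(r))^{1/2}\,2^{-j/2}\|\Theta\|_{L^2(E_j)}\|\zeta\|_\mu\leq C2^{-j/4}(rs(r)\MM(r))^{1/2}\|\zeta\|_\mu.$$
Summing in $j$ completes the proof.
\end{proof}

Fix a smooth $h:[0,\infty)\to[0,1]$ with $h=0$ on $[0,1/2]$ and $h=1$ on $[1,\infty)$, and define the flux
$$J(r)=2\im\int h(|t|/r)\,F\cdot\overline\varphi\,d\mu.$$

\begin{lema}\label{l5}
For $0<r<1$ we have $|J(r)|\leq C(s(r)/r)^{1/2}\MM(r)$.
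\end{lema}

\begin{proof}
Off $\Sigma$, $\sum_k\partial_k(\alpha_k\varphi\cdot\overline\varphi)=-2\im(F\cdot\overline\varphi)$. Integrating by parts,
$$J(r)=\frac1r\int\operatorname{sign}(t)\,h'(|t|/r)\,(\alpha\cdot\nabla t)\varphi\cdot\overline\varphi\,d\mu.$$
We use (\ref{DR}) and change variables by $R$ in $\{t<0\}$. With $\widetilde\varphi=\varphi\circ R$, this gives
$$|J(r)|\leq\frac Cr\int_{\{r/2<t<r\}}\Big(\big|\nn\varphi\cdot\overline\varphi-\nn\widetilde\varphi\cdot\overline{\widetilde\varphi}\big|+\varepsilon\Theta^2\Big)\,d\mu.$$
Since $\varphi=b+i\nn\widetilde\varphi$ and $\nn^2=1+O(\varepsilon)$, the integrand is at most $C(|b|\Theta+\varepsilon\Theta^2)$. In the region of integration $\kappa_r\geq2^{-1/2}$ and $\varepsilon^2\leq Crs(r)$, so the result follows from Lemma \ref{l4}.
\end{proof}

\subsection{Main result}\label{ss24}

\begin{teo}\label{t1}
Assume that $\Sigma$ is $\CC^1$ and that
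$$\int_0^1\frac{dr}{\omega_\Sigma(r)}=\infty.$$
Then $T_\lambda$ is essentially self-adjoint for every $\lambda\in\R$. For $\lambda=\pm2$, it is already essentially self-adjoint on $D(T_\lambda)\cap\WW$.
\end{teo}

\begin{proof}
For $\lambda\neq\pm2$, $T_\lambda$ is self-adjoint on every $\CC^1$ surface by \cite{B2}. By Lemma \ref{l1}$(iv)$, and because $T$ is a symmetric extension of $T_\circ$, it suffices to show that
\begin{equation}\label{goal}
\im\langle T_\circ^*\varphi,\varphi\rangle_\mu=0\quad\text{for all }\varphi\in D(T_\circ^*).
\end{equation}
The function $\omega_\Sigma(r)/\sqrt r$ is non-decreasing, so the hypothesis forces it to tend to $0$ as $r\to0$. Thus Subsections \ref{ss22} and \ref{ss23} apply, and $\int_0^1(rs(r))^{-1/2}\,dr=\infty$ by Lemma \ref{l2}.

If $\chi$ is smooth, real, and constant outside a compact set, then $\chi D(T_\circ)\subset D(T_\circ)$. Hence $\chi\varphi\in D(T_\circ^*)$ and $T_\circ^*(\chi\varphi)=\chi T_\circ^*\varphi-i(\alpha\cdot\nabla\chi)\varphi$. Take finitely many such functions with $\sum_k\chi_k^2=1$, where $\chi_0$ vanishes near $\Sigma$ and each of the others has compact support in a ball $B$ as in Subsection \ref{ss22}. Then
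$$\langle T_\circ^*\varphi,\varphi\rangle_\mu=\sum_k\langle T_\circ^*(\chi_k\varphi),\chi_k\varphi\rangle_\mu.$$
The term with $k=0$ is real, since $\chi_0\varphi\in W^{1,2}(\R^3)^4$. So we may assume that $\varphi$ is as in Subsection \ref{ss23}.

For large $j$, choose $r_j<1$ with $s(r_j)=4^{-j}$. Then $r_j\searrow0$, and $\sum_j\kappa_{r_j}(t)\leq4$ for all $t>0$. By Lemma \ref{l5},
$$\sum_j\Big(\frac{r_j}{s(r_j)}\Big)^{1/2}|J(r_j)|\leq C\sum_j\MM(r_j)\leq C\int_{\{t>0\}}\Theta^2\,d\mu<\infty.$$
On the other hand,
$$4\sum_j\Big(\frac{r_j}{s(r_j)}\Big)^{1/2}\geq\sum_j\int_{r_{j+1}}^{r_j}\frac{dr}{(rs(r))^{1/2}}=\infty.$$
Therefore $\liminf_j|J(r_j)|=0$. But $J(r)\to2\im\langle T_\circ^*\varphi,\varphi\rangle_\mu$ as $r\to0$, by dominated convergence, and (\ref{goal}) is proved.
\end{proof}

\section{On the sharpness of the regularity assumptions}\label{s3}

\subsection{The case of a non-Osgood modulus}\label{ss31}
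The counterexample is a cylinder near the origin. Its cross section is the union of a half-line and a level curve of a harmonic function. Throughout this subsection, $\omega$ is a modulus with $\int_0^1dr/\omega(r)<\infty$.

Set $\varrho_j=\exp(-2^j)$, $a_j=\varrho_j/\omega(\varrho_j)$, and $\epsilon_j=2^{-j-2}$ for $j\geq0$. Since $r/\omega(r)$ is non-decreasing, $\int_{\varrho_j}^{\varrho_{j-1}}dr/\omega(r)\geq2^{j-1}a_j$ for $j\geq1$, so $\sum_ja_j/\epsilon_j<\infty$. For $z\in\C\setminus(-\infty,0]$, with principal branches, define
$$q(z)=\sum_{j\geq0}a_jz^{\epsilon_j},\qquad W(z)=\sum_{j\geq0}\frac{a_jz^{\epsilon_j-1}}{\epsilon_j-1},\qquad f(z)=\frac{\sqrt{q(z)}}z.$$
Note that $\arg q(z)$ lies between $0$ and $\frac14\arg z$, that $q(|z|)/2\leq|q(z)|\leq q(|z|)$, and that $|z^kq^{(k)}(z)|\leq C_k\,q(|z|)$. Thus $f$ is holomorphic and does not vanish, and
\begin{equation}\label{f}
W'=f^2,\qquad|f(z)|\leq f(|z|),\qquad\Big|\frac{f'(z)}{f(z)}\Big|\leq\frac C{|z|},\qquad\Big|\Big(\frac{f'}f\Big)'(z)\Big|\leq\frac C{|z|^2}.
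\end{equation}
Both $W$ and $f$ commute with complex conjugation, and $f$ is decreasing on $(0,\infty)$. Moreover $f\in L^2_{\rm loc}(\C)$, because $\int_0^1q(r)\,dr/r=\sum_ja_j/\epsilon_j<\infty$.

Let $\omega_1(r)=r/q(r)$. This is a modulus, and $\omega_1(r)/r^{3/4}$ is non-decreasing. For $\varrho_{j+1}\leq r\leq\varrho_j$ we have $q(r)\geq a_j\varrho_{j+1}^{\epsilon_j}\geq e^{-1/2}r/\omega(r)$. Hence
\begin{equation}\label{omega1}
\omega_1\leq C\omega\quad\text{in }(0,1],\qquad f(r)^2=\frac1{r\omega_1(r)}.
\end{equation}

\begin{lema}\label{l6}
There are $x_0>0$ and $A\in\CC^1(-x_0,x_0)$ such that $A=0$ in $(-x_0,0]$ and $|A'(x)-A'(x')|\leq C\omega_1(|x-x'|)$, and such that the following holds. For $0<x<x_0$, $z=x+iA(x)$, and $\vartheta(x)=\arctan A'(x)$,
\begin{gather}
\im W(z)=1,\qquad f(z)=e^{-i\vartheta}\,\overline{f(z)},\label{level}\\
0<A(x)\leq Cx\omega_1(x),\qquad0\leq A'(x)\leq C\omega_1(x),\qquad|A''(x)|\leq C\omega_1(x)/x.\label{bounds}
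\end{gather}
\end{lema}

\begin{proof}
If $z=x+iy$ with $0<y\leq x/2$, then $-\pi/3<-2\arg z\leq2\arg f(z)\leq0$. So $\re f(z)^2$ is comparable to $f(x)^2$. Furthermore,
$$\im W(x+iy)=\int_0^y\re f(x+iy')^2\,dy',$$
and $xf(x)^2=1/\omega_1(x)\to\infty$ as $x\to0$. Therefore, for small $x>0$ there is a unique $A(x)\in(0,x/2)$ with $\im W(x+iA(x))=1$. The function $A$ is smooth, and $A(x)\leq Cf(x)^{-2}=Cx\omega_1(x)$.

Differentiating, we see that $f(z)^2(1+iA')$ is real along the curve. Hence $\vartheta=-2\arg f(z)$. This gives (\ref{level}), and also $0\leq\vartheta\leq2\arg z\leq C\omega_1(x)$. Since $f'/f$ is real on $(0,\infty)$, (\ref{f}) yields
$$|\vartheta'|=2\Big|\im\Big(\frac{f'(z)}{f(z)}(1+iA')\Big)\Big|\leq C\Big(\frac A{x^2}+\frac{A'}x\Big)\leq C\,\frac{\omega_1(x)}x,$$
and (\ref{bounds}) follows. Extend $A$ by zero, and let $x<x'$ with $x'>0$. If $x'-x\geq x$, then $|A'(x)-A'(x')|\leq C\omega_1(x')\leq C\omega_1(x'-x)$. Otherwise, $|A'(x)-A'(x')|\leq C(x'-x)\omega_1(x)/x\leq C\omega_1(x'-x)$.
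\end{proof}

\begin{teo}\label{t2}
Let $\omega$ be a modulus such that $\int_0^1dr/\omega(r)<\infty$. There exists a bounded domain whose boundary $\Sigma$ is $\CC^{1,\omega}$, satisfies $\omega_\Sigma\leq C\omega$ in $(0,1]$, and is such that both deficiency indices of $T_2$ and of $T_{-2}$ are infinite.
\end{teo}

\begin{proof}
Take a smooth bounded domain which coincides with $\{x_2>0\}$ in the unit ball. In that ball, replace it by $\{x_2>\chi_0(x_1,x_3)A(x_1)\}$, where $\chi_0$ is a smooth cutoff with small support which equals $1$ near the origin. The boundary $\Sigma$ of the new domain $\Omega_+$ is $\CC^{1,\omega_1}$, so it has the required regularity by (\ref{compare}) and (\ref{omega1}). We work in a ball $B$, centered at $0$, in which $\Omega_+=\{x_2>A(x_1)\}$, and we write $z=x_1+ix_2$.

Let $e_1,\dots,e_4$ be the canonical basis of $\C^4$. We have
$$\alpha_1e_1=e_4,\qquad\alpha_1e_4=e_1,\qquad\alpha_2e_1=ie_4,\qquad\alpha_2e_4=-ie_1,$$
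while $\alpha_3e_1$ and $\alpha_3e_4$ are orthogonal to $e_1$ and $e_4$. Since $N=(\sin\vartheta,-\cos\vartheta,0)$, with $\vartheta=0$ for $x_1\leq0$,
\begin{equation}\label{ine}
ine_1=e^{i\vartheta}e_4,\qquad ine_4=-e^{-i\vartheta}e_1.
\end{equation}
For small $\epsilon\geq0$, define
$$\psi^\epsilon(x)=f(z\pm i\epsilon)\,e_1\pm\overline{f(z\pm i\epsilon)}\,e_4\quad\text{for }x\in\Omega_\pm\cap B,\qquad\psi=\psi^0.$$
Then $\alpha\cdot\nabla\psi^\epsilon=0$ off $\Sigma$. For $\epsilon>0$, $\psi^\epsilon$ is smooth up to $\Sigma$ from each side. Let $\chi\in\CC^\infty_c(B)$ be real.

{\em Step 1: $\chi\psi\in D(T^*)$.} As $\epsilon\to0$, $\chi\psi^\epsilon\to\chi\psi$ and $H(\chi\psi^\epsilon)\to H(\chi\psi)$ in $L^2(\mu)^4$, because $f\in L^2_{\rm loc}(\C)$. By (\ref{ine}), on $\Sigma\cap B$,
$$\psi^\epsilon_+-in\psi^\epsilon_-=\Delta_\epsilon e_1+\overline{\Delta_\epsilon}\,e_4,\qquad\Delta_\epsilon=f(z+i\epsilon)-e^{-i\vartheta}f(\overline z+i\epsilon).$$
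For $x_1<0$ we have $\Delta_\epsilon=0$. For $x_1>0$, $\Delta_\epsilon\to0$ pointwise by (\ref{level}), and by (\ref{f}), (\ref{omega1}), and (\ref{bounds}),
$$|\Delta_\epsilon|^2\leq C\Big(\vartheta(x_1)+\frac{A(x_1)}{x_1}\Big)^2f(x_1)^2\leq C\,\frac{\omega_1(x_1)}{x_1}\leq Cx_1^{-1/4}.$$
Hence $\chi\Delta_\epsilon\to0$ in $L^2(\sigma)$. Taking $w=\chi\psi^\epsilon$ in (\ref{Green}) and letting $\epsilon\to0$, we conclude that $\chi\psi\in D(T^*)$ and
$$T^*(\chi\psi)=(-i\alpha\cdot\nabla\chi+m\beta\chi)\psi.$$

{\em Step 2: the flux.} The current $\mathbf j=(\alpha_k\psi\cdot\overline\psi)_{k=1,2,3}$ equals $\pm2(\re f^2,-\im f^2,0)$ in $\Omega_\pm$. In polar coordinates $z=re^{i\theta}$, its radial component is $\pm2r^{-1}\partial_\theta\im W$. The circle $|z|=r$ crosses the graph of $A$ at $-r$ and at exactly one other point, where $\im W=1$. Hence the outward flux of $\mathbf j$ through this circle is
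$$2\big(\im W(-r+i0)-1\big)-2\big(1-\im W(-r-i0)\big)=-4.$$
If $\chi(x)=\chi_1(|z|)\chi_2(x_3)$ with $\chi_1=1$ near $0$, it follows that
$$\im\langle T^*(\chi\psi),\chi\psi\rangle_\mu=-\frac12\int\nabla(\chi^2)\cdot\mathbf j\,d\mu=-2\int_\R\chi_2^2\,dx_3.$$
Choosing infinitely many $\chi_2$ with disjoint supports, we obtain an infinite dimensional subspace of $D(T^*)$ on which this form is negative definite.

Finally, we repeat the argument with $\mp f(z\pm i\epsilon)\,e_1+\overline{f(z\pm i\epsilon)}\,e_4$ in place of $\psi^\epsilon$. The error in the transmission condition is now $-\Delta_\epsilon e_1+\overline{\Delta_\epsilon}\,e_4$, and the current is $-\mathbf j$. This gives an infinite dimensional subspace on which the form is positive definite. The statement for $T_{-2}$ follows from Lemma \ref{l1}$(iv)$.
\end{proof}

\begin{coro}\label{c1}
For any modulus $\omega$, the following are equivalent:
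\begin{itemize}
\item[$(i)$] $\int_0^1dr/\omega(r)=\infty$,
\item[$(ii)$] $T_\lambda$ is essentially self-adjoint for all $\lambda\in\R$ and all $\CC^1$ surfaces $\Sigma$ such that $\omega_\Sigma(r)=O(\omega(r))$ as $r\to0$.
\end{itemize}
If $\omega(r)/r^\gamma$ is monotone near $0$ for some $\gamma\in(1/2,1)$, they are also equivalent to
\begin{itemize}
\item[$(iii)$] $T_\lambda$ is essentially self-adjoint for all $\lambda\in\R$ and all $\CC^{1,\omega}$ surfaces $\Sigma$.
\end{itemize}
\end{coro}

\begin{proof}
Theorem \ref{t1} shows that $(i)$ implies $(ii)$, and Theorem \ref{t2} shows that each of $(ii)$ and $(iii)$ implies $(i)$. If $(i)$ holds, $\omega(r)/r^\gamma$ cannot be non-increasing near $0$, since this would give $\omega(r)\geq cr^\gamma$. So, under the extra assumption, it is non-decreasing, and $(iii)$ follows from $(ii)$ and (\ref{compare}).
\end{proof}

\subsection{The case of generic surfaces}\label{ss32}
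We now consider star-shaped domains. Write $\xi=x/|x|\in S^2$, and extend functions on $S^2$ so that they are homogeneous of degree $0$. For a real $\rho\in\CC^1(S^2)$, let
$$d(x)=\log|x|-\rho(\xi),\qquad\Omega_+=\{d<0\}\cup\{0\},\qquad\Sigma_\rho=\{d=0\}.$$
Given a modulus $\omega$, let $\BB_\omega$ be the closure of the real functions of $\CC^\infty(S^2)$ in the norm
$$\|\rho\|_{\CC^1}+\sup_{\xi\neq\xi'}\frac{|\nabla\rho(\xi)-\nabla\rho(\xi')|}{\omega(|\xi-\xi'|)}.$$
It is a Banach space, and $\Sigma_\rho$ is $\CC^{1,\omega}$ for every $\rho\in\BB_\omega$. The first lemma selects the amplitudes and frequencies of a perturbation which is small in $\BB_\omega$, but whose gradient is large in $W^{1/2,2}$.

\begin{lema}\label{l7}
Assume $(\ref{Dini})$ and $\omega(1)=1$, and let $0<\eta\leq1/4$. There are finitely many numbers $\theta_j>0$ and $k_j\geq1$ such that, with $Q=\sum_j\theta_j^2k_j$,
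\begin{equation}\label{select}
\sum_j\theta_j\min\{1,k_jr\}\leq\eta\,\omega(r)\ \text{ for }r>0,\qquad Q\geq\eta^{-2},\qquad\sum_{j<l}\theta_jk_j\theta_l\leq2\eta Q,
\end{equation}
and the $k_j$ are increasing. In particular, $\sum_j\theta_j\leq\eta$.
\end{lema}

\begin{proof}
Let $\omega_*\leq2\omega$ be the least concave majorant of $\omega$. For $p\geq0$ set $c_p=\omega_*'(2^{-p-1})-\omega_*'(2^{-p})\geq0$, using right derivatives. Integrating $\omega_*'$, we get
$$\frac12\sum_pc_p\min\{r,2^{-p}\}\leq\omega_*(r)\leq\omega_*'(1)r+\sum_pc_p\min\{r,2^{-p}\}\quad\text{for }r\leq1.$$
The second inequality gives
$$2^{l/2}\omega(2^{-l})\leq C2^{-l/2}+\sum_p2^{-|l-p|/2}\,2^{-p/2}c_p\quad\text{for }l\geq0.$$
By (\ref{Dini}), the left hand side is not square summable. Hence $\sum_p2^{-p}c_p^2=\infty$, by Young's inequality. Fix an integer $L$ with $2^L\geq\eta^{-2}$. The series still diverges along some residue class modulo $L$. Take as $(k_j,\theta_j)$ the pairs $(2^p,\eta2^{-p-2}c_p)$, for sufficiently many $p$ in that class with $c_p>0$. The first two conditions in (\ref{select}) then hold. The third one follows from the Cauchy--Schwarz inequality and
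$$\theta_jk_j\theta_l\leq\eta^{l-j}\big(\theta_j\sqrt{k_j}\big)\big(\theta_l\sqrt{k_l}\big)\quad\text{for }j<l.\qedhere$$
\end{proof}

We call $w\in\WW$ {\em admissible} if, in each of $\Omega_\pm$, it coincides with some function of $\CC^\infty_c(\{|d|<1\})^4$. Fix a real $\rho_0\in\CC^\infty(S^2)$, and fix $\psi\in\CC^\infty(S^2)^4$ vanishing near the poles $\xi_3=\pm1$. With the numbers given by Lemma \ref{l7}, set
\begin{equation}\label{rho}
\rho=\rho_0+\sum_j\frac{\theta_j}{k_j}\cos(k_j\xi_3),\qquad K_j=1+\sum_{l<j}\theta_lk_l,\qquad\delta_j=\theta_j^2+\sum_{l>j}\theta_l.
\end{equation}

\begin{lema}\label{l8}
Let $\Sigma=\Sigma_\rho$. For each $j$ there is an admissible $w^j$ such that
$$|w^j|\leq Ce^{-ck_j|d|},\qquad|Hw^j|\leq CK_je^{-ck_j|d|},\qquad|inw^j_++w^j_--\theta_j\psi|\leq C\delta_j\ \text{ on }\Sigma.$$
The constants $C$ and $c$ depend only on $\rho_0$, $\psi$, and $m$.
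\end{lema}

\begin{proof}
We drop the index $j$ from $\theta_j$, $k_j$, $K_j$, and $\delta_j$. Let $\widetilde\rho$ be defined as $\rho$ in (\ref{rho}), keeping only the terms with index smaller than $j$, and let $d_0=\log|x|-\widetilde\rho(\xi)$. Then $\|\widetilde\rho\|_{\CC^1}\leq C$, $\|\widetilde\rho\|_{\CC^2}\leq CK$, and $k|d-d_0|\leq1$. The vector fields
$$\mathbf p=|x|\nabla\xi_3,\qquad\mathbf d=|x|\nabla d_0,\qquad N_0=\mathbf d/|\mathbf d|$$
depend only on $\xi$. We have $\mathbf p\cdot\xi=0$, $\mathbf d\cdot\xi=1$, and $|\mathbf p|\geq c$ on the support of $\psi$. So, on that support, we can write
$$\mathbf p+\tau\mathbf d=\kappa|\mathbf d|\,\mathbf e,\qquad|\mathbf e|=1,\qquad\mathbf e\cdot N_0=0,$$
with $\tau$ real, $|\tau|\leq C$, and $c\leq\kappa\leq C$. The gradients of $\tau$, $\kappa$, $\mathbf e$, and $N_0$ on $S^2$ are $O(K)$.

Put $n_0=\alpha\cdot N_0$. The matrix $Z=in_0(\alpha\cdot\mathbf e)$ is hermitian and $Z^2=1$. Let $v=-i\kappa^{-1}(1-Z)n_0\psi$. Then $(1+Z)v=0$, which gives
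\begin{equation}\label{null}
\alpha\cdot(i\mathbf e+N_0)v=0,\qquad\alpha\cdot(i\mathbf e-N_0)n_0v=0,\qquad(\alpha\cdot\mathbf e)v=in_0v.
\end{equation}
Define $E_\pm=\exp\big(ik(\xi_3+\tau d_0)\pm k\kappa d_0\big)$ and
$$w=\chi\Big(E_+-\frac32\,\theta\kappa E_+^2\Big)v\ \text{ in }\Omega_+,\qquad w=-i\chi E_-n_0v\ \text{ in }\Omega_-.$$
Here $\chi$ is a fixed smooth function of $\log|x|-\rho_0(\xi)$, supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Thus $w$ is admissible. In $\Omega_\pm$ we have $|E_\pm|\leq Ce^{-ck|d|}$ and
$$|x|\nabla E_\pm=kE_\pm\big(\kappa|\mathbf d|(i\mathbf e\pm N_0)+O(K|d_0|)\big).$$
By (\ref{null}), the leading terms of $Hw$ vanish, so $|Hw|\leq CK(1+k|d|)e^{-ck|d|}$. This proves the first two estimates for $w$, after decreasing $c$.

On $\Sigma$ we have $\chi=1$, $kd_0=\theta\cos(k\xi_3)+O(\delta)$, and $|x|\nabla d=\mathbf d+\theta\sin(k\xi_3)\mathbf p+O(\delta)$. Hence
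$$N=N_0+\theta\kappa\sin(k\xi_3)\,\mathbf e+O(\delta),\qquad E_\pm=E\big(1\pm\theta\kappa\cos(k\xi_3)\big)+O(\delta),$$
where $E=\exp(ik(\xi_3+\tau d_0))$ satisfies $\theta E=\theta e^{ik\xi_3}+O(\delta)$. By the last identity in (\ref{null}),
\begin{align*}
E_+nv-E_-n_0v&=\theta\kappa\,e^{ik\xi_3}\big(2\cos(k\xi_3)+i\sin(k\xi_3)\big)n_0v+O(\delta)\\
&=\theta\kappa\Big(\frac32\,e^{2ik\xi_3}+\frac12\Big)n_0v+O(\delta).
\end{align*}
The term with $E_+^2$ in $w$ removes the oscillating part, and we are left with
$$inw_++w_-=\frac i2\,\theta\kappa\,n_0v+O(\delta)=\frac\theta2\,n_0(1-Z)n_0\psi+O(\delta).$$

Now repeat the construction with $-\xi_3$ in place of $\xi_3$. This leaves $\rho$ and $\kappa$ unchanged, and it changes the signs of $\tau$, $\mathbf e$, and $Z$. The sum of the two functions obtained in this way is the desired $w^j$.
\end{proof}

\begin{teo}\label{t3}
Let $\omega$ be a modulus.
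\begin{itemize}
\item[$(i)$] If $\int_0^1\omega(r)^2r^{-2}\,dr<\infty$, then $\{\varphi_+:\,\varphi\in D(T_2)\}$ and $\{\varphi_+:\,\varphi\in D(T_{-2})\}$ are dense in $L^2(\sigma)^4$ for every $\CC^{1,\omega}$ surface $\Sigma$.
\item[$(ii)$] If $\int_0^1\omega(r)^2r^{-2}\,dr=\infty$, then for all $\rho$ in a dense $G_\delta$ subset of $\BB_\omega$ the surface $\Sigma=\Sigma_\rho$ satisfies
$$D(T_2)=D(T_{-2})=\big\{u\in W^{1,2}(\R^3)^4:\,\Tr_\sigma(u)=0\big\},$$
and both deficiency indices of $T_{\pm2}$ are infinite. The same holds for all $\rho$ in a dense $G_\delta$ subset of $\CC^1(S^2)$.
\end{itemize}
\end{teo}

\begin{proof}
By Lemma \ref{l1}$(iv)$, we only need to consider $T=T_2$. In case $(i)$, (\ref{compare}) gives $\omega_\Sigma(r)=o(\sqrt r)$. Then Lemma \ref{l3} and a partition of unity show that the restriction to $\Sigma$ of any smooth spinor is equal to $\varphi_+$ for some $\varphi\in D(T)$.

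For $(ii)$, we may assume that $\omega(1)=1$. Given $\psi$ as above and $\epsilon>0$, let $\UU(\psi,\epsilon)$ be the set of $\rho\in\BB_\omega$ for which some admissible $w$ satisfies
\begin{equation}\label{U}
\|w\|_\mu+\int_{-1}^1\sup_{\xi\in S^2}\big|(Hw)(e^{\rho(\xi)+t}\xi)\big|\,dt+\sup_{\Sigma_\rho}|inw_++w_--\psi|<\epsilon.
\end{equation}
If we keep fixed the two smooth functions which define $w$, the left hand side depends continuously on $\rho\in\CC^1(S^2)$. So $\UU(\psi,\epsilon)$ is open.

To see that it is dense, let $\rho_0$ be smooth and let $\rho$ be given by (\ref{rho}). By the first condition in (\ref{select}), the norm of $\rho-\rho_0$ in $\BB_\omega$ is $O(\eta)$. Take $w=Q^{-1}\sum_j\theta_jk_jw^j$. From Lemma \ref{l8} and (\ref{select}),
\begin{gather*}
\|w\|_\mu^2\leq\frac C{Q^2}\sum_{j,l}\frac{\theta_jk_j\theta_lk_l}{k_j+k_l}\leq\frac C{Q^2}\sum_{j\leq l}\theta_jk_j\theta_l\leq\frac CQ\leq C\eta^2,\\
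\int_{-1}^1\sup_{\xi\in S^2}\big|(Hw)(e^{\rho(\xi)+t}\xi)\big|\,dt\leq\frac CQ\sum_j\theta_jK_j\leq C\eta,\\
\sup_{\Sigma_\rho}|inw_++w_--\psi|\leq\frac CQ\sum_j\theta_jk_j\delta_j\leq C\eta.
\end{gather*}
Hence $\rho\in\UU(\psi,\epsilon)$ when $\eta$ is small, and density follows. The same argument works in $\CC^1(S^2)$, if we apply Lemma \ref{l7} to the modulus $\sqrt r$.

Let $\{\psi_l\}$ be a sequence of functions as above which is dense in $L^2(S^2)^4$. By Baire's theorem, $\bigcap_{l,p\geq1}\UU(\psi_l,1/p)$ is a dense $G_\delta$ set. Let $\rho$ belong to it, and let $\varphi=u+\Phi(g)\in D(T)$. The radial directions are uniformly transversal to $\Sigma_\rho$. So, by the trace theorem for $u$ and the non-tangential maximal estimate for $\Phi(g)$,
$$\sup_{0<|t|<1}\int_{S^2}|\varphi(e^{\rho(\xi)+t}\xi)|\,d\xi<\infty.$$
Thus (\ref{Green}) and (\ref{U}) give $|\langle\varphi_+,\psi_l\rangle_\sigma|\leq C/p$ for all $l$ and $p$, with $C$ depending only on $\varphi$ and $\rho$. Therefore $\varphi_+=0$. It follows that $\varphi_-=0$, $g=0$, and $\Tr_\sigma(u)=0$. Conversely, every $u\in W^{1,2}(\R^3)^4$ with zero trace belongs to $D(T)$.

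Finally, (\ref{Green}) now shows that $\WW\subset D(T^*)$. If $w\in\WW$ vanishes in $\Omega_-$, then $\im\langle T^*w,w\rangle_\mu=-\frac12\langle nw_+,w_+\rangle_\sigma$. Fix $x\in\Sigma$ and an eigenvector of $n(x)$ with eigenvalue $1$ or $-1$. Multiplying it by cutoffs with disjoint supports near $x$, we obtain infinite dimensional subspaces on which the form is definite, of either sign.
\end{proof}

\begin{remark}\label{r1}
Corollary \ref{c1}$(i)$--$(ii)$ and Theorem \ref{t3} cover all moduli, but the equivalence with Corollary \ref{c1}$(iii)$ does not. For an arbitrary $\omega$, our results show that $(iii)$ requires both (\ref{Osgood}) and the failure of (\ref{Dini}), and that it holds if
$$\int_0^1\bigg(r\int_0^r\frac{\omega(t)^2}{t^2}\,dt\bigg)^{-1/2}dr=\infty.$$
We do not decide $(iii)$ for the moduli which satisfy the two necessary conditions but not the sufficient one. For such a modulus, $\omega(r)/r^\gamma$ is not monotone near $0$ for any $\gamma\in(1/2,1)$.
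\end{remark}

\subsection{Some examples}\label{ss33}
We close with some concrete cases. Only the behaviour of $\omega$ near $0$ matters.
\begin{itemize}
\item[$(i)$] Corollary \ref{c1} gives essential self-adjointness for all $\lambda\in\R$ on $\CC^{1,1}$ surfaces, on surfaces with log-Lipschitz normal, and on $\CC^{1,\omega}$ surfaces with
$$\omega(r)=r\log(1/r)\log\log(1/r).$$
\item[$(ii)$] Theorem \ref{t2} applies to $\omega(r)=r\log^{1+\epsilon}(1/r)$ for any $\epsilon>0$. By (\ref{omega1}) and (\ref{bounds}), the resulting surface has curvature $O(|\log|x_1||^{1+\epsilon})$. So it is $W^{2,p}$ for all $p<\infty$ and $\CC^{1,\gamma}$ for all $\gamma<1$.
\item[$(iii)$] For $3/4\leq\gamma<1$, the construction of Subsection \ref{ss31} can be carried out with $q(z)=z^{1-\gamma}$. Then $f(z)=z^{-(1+\gamma)/2}$, and the cross section of the surface near $0$ is the $\CC^{1,\gamma}$ curve formed by the negative real axis and the arc $\sin(\gamma\theta)=\gamma r^\gamma$.
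\item[$(iv)$] Let $k_1=4$, $k_{j+1}=e^{k_j}$, and $\omega(r)=\sum_jk_j^{-1/2}\min\{1,k_jr\}$. Since $\omega(1/k_j)\geq k_j^{-1/2}$, (\ref{Dini}) holds. On the other hand, $\omega(r)\leq2k_j^{1/2}r+2k_{j+1}^{-1/2}$ for every $j$, so
$$\int_0^1\frac{dr}{\omega(r)}\geq\frac{\log\big(1+(k_jk_{j+1})^{1/2}\big)}{2k_j^{1/2}}\geq\frac{k_j^{1/2}}4\longrightarrow\infty.$$
By Theorem \ref{t3}, Osgood's condition on the ordinary modulus of continuity of $N$ does not imply essential self-adjointness.
\end{itemize}

\begin{remark}
For $t\in\R$, the operator $e^{t\beta/2}T_{\pm2}\,e^{t\beta/2}$ is, up to a bounded symmetric term, the realization on $\YY$ of $H\pm2(\cosh t+\beta\sinh t)\delta_\Sigma$. This is the congruence transform of Duran and Pankrashkin \cite{DP}. It preserves the deficiency indices and the space $\WW$. Hence Theorems \ref{t1}, \ref{t2}, and \ref{t3} extend to all critical combinations $(\lambda+\tau\beta)\delta_\Sigma$, $\lambda^2-\tau^2=4$, of electrostatic and Lorentz scalar shell potentials.
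\end{remark}

\end{document}
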